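\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\bfseries Budget Balance via Payment-Rule Ambiguity under Transfer Bounds: An Exact Criterion, Parity, and Participation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Odahara (2026) shows that an ambiguous menu of payment rules can balance any non-deficit mechanism without changing worst-case payments, provided that realized transfers may be arbitrarily large. This paper determines when the repair is possible with bounded transfers. For contamination ambiguity with one adverse label per agent, one explicit criterion is necessary and sufficient. It covers every payment vector, every full-support reference, heterogeneous exposures, agent-specific floors and ceilings, and every tolerance for imbalance. It gives the complete transfer-cap frontier, previously known in the interior only in symmetric cases. The frontier depends on the parity of the number of agents: an additive bound is exact for even populations, and odd populations require a correction. The criterion also reduces participation under every realized rule to $n+1$ linear inequalities. With a uniform reference on at least $n$ labels, these results hold for all menus, whatever their adverse labels. If either uniformity or the requirement of $n$ labels is dropped, deciding whether some menu meets a given cap is NP-complete.
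\end{abstract}

\noindent\textbf{JEL Codes:} D82, D81, D47, D44, C61

\section{Introduction}\label{sec:intro}

An operator that may not keep revenue cannot simply hand back the proceeds of a Vickrey auction, since bidders would then try to influence their refunds. \citet{Odahara2026} proposes a solution for max--min agents. The operator posts several balanced payment rules, indexed by labels, and leaves the frequencies of the labels partly unspecified. If each agent's worst-case expected payment equals her original payment, incentives are unaffected. Theorem~3.5 of that paper shows that, when each agent has her own most expensive (\emph{adverse}) label and the ambiguity is nondegenerate, such a repair exists exactly for the rules that run no deficit.

That theorem places no limit on realized transfers. Agents, however, have budgets, rebates may be capped, and a participant may refuse a settlement that exceeds her value. This paper asks which payment vectors can be repaired within such limits.

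Away from the endpoint at which nothing is known about frequencies, \citet{Odahara2026} answers the question in special cases. The least transfer cap is found for a uniform reference distribution and a common exposure to ambiguity, either when a single agent pays (Theorem~4.5) or when payments are nonnegative and the exposure is small (Corollary~4.6). The least imbalance under a given cap is found on similar domains (Theorem~C.1 and Corollary~C.2). For nonuniform references, heterogeneous exposures, and participation, the conditions given there are only necessary.

The main result here, Theorem~\ref{thm:main}, is a necessary and sufficient condition without these restrictions. An exactly balanced repair with one adverse label per agent exists if and only if
\[
0\;\le\;\text{surplus}\;\le\;\text{sum of individual capacities}\;-\;\text{congestion loss}.
\]
An agent's capacity measures how far her adverse payment can be raised within her own bounds. The congestion loss arises when the others cannot receive that payment within their bounds while keeping their own evaluations. Both terms are explicit. The theorem has three consequences.

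First, it gives the transfer-cap frontier at every payment vector. With a common cap and an even number of agents, congestion never binds, whatever the reference and the exposures. With an odd number it can bind. The additional three-agent constraint found by \citet{Odahara2026} is the first case of this parity effect.

Second, it characterizes participation under every realized rule. The known necessary bound becomes sufficient once $n$ further inequalities are added. These require that the gains from participation not be concentrated on one agent.

Third, it solves the problem for unrestricted menus when the reference is uniform on at least $n$ labels, because fixing the adverse labels is then without loss. With two equiprobable labels, or with $n$ labels and a nonuniform reference, the unrestricted problem is NP-complete. Two shorter results complete the picture. One classifies unbounded repair for arbitrary ambiguity sets, and the other finds the least cap when the designer also chooses the reference.

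\paragraph{Related literature.}
The model, the preservation argument, and the accounting identity behind the capacity term are due to \citet{Odahara2026}, who also writes the cap problem as a linear program. The contribution here is to solve that program, and its extension to general bounds, explicitly. Earlier uses of ambiguity as a design instrument include \citet{DiTillio2017} and \citet{Guo2019}; preferences are those of \citet{GilboaSchmeidler1989}. The deficit part of Proposition~\ref{prop:unbounded} is the separation argument of \citet{Samet1998} and \citet{Billot2000}, and is not claimed as new.

The proof of the main theorem uses the supply--demand theorem of \citet{Gale1957} and the greedy construction of \citet{Edmonds1970} and \citet{Shapley1971}. Network flows play a related role in the study of reduced-form auctions \citep{Border1991,CheKimMierendorff2013}. The difference is that an agent here overweights her adverse label, so flow along that arc incurs a loss and ordinary cut conditions are not enough. \citet{Duetting2025} prove hardness results for ambiguous contracts with few payment functions, in a moral-hazard model.

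Section~\ref{sec:setup} gives an example and the model. Section~\ref{sec:main} establishes the criterion and its scope. Section~\ref{sec:cap} applies it to transfer caps, Section~\ref{sec:ir} applies it to participation, and Section~\ref{sec:conclusion} concludes. The appendix contains the two longer proofs.

\section{Repair with Bounded Transfers}\label{sec:setup}

\subsection{A motivating two-unit Vickrey repair}\label{subsec:example}

Five unit-demand bidders compete for two units, and the third-highest bid is $33$. The payment vector is $(33,33,0,0,0)$. There are five labels, each known to have probability at least $1/10$. A bidder's worst-case payment is therefore one tenth of the sum of her five payments plus one half of the largest.

\begin{table}[ht]
\centering
\caption{A cap-minimizing repair of $(33,33,0,0,0)$}\label{tab:example}
\begin{tabular}{@{}lrrrrrr@{}}
\toprule
 & Label 1 & Label 2 & Label 3 & Label 4 & Label 5 & Worst case\\
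\midrule
Bidder 1 & $36$ & $36$ & $26$ & $26$ & $26$ & $33$\\
Bidder 2 & $36$ & $36$ & $26$ & $26$ & $26$ & $33$\\
Bidder 3 & $-24$ & $-24$ & $20$ & $-36$ & $-36$ & $0$\\
Bidder 4 & $-24$ & $-24$ & $-36$ & $20$ & $-36$ & $0$\\
Bidder 5 & $-24$ & $-24$ & $-36$ & $-36$ & $20$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

The menu in Table~\ref{tab:example} balances under every label, and its largest transfer is $36$. The two lower bounds that determine the five-agent frontier when only one bidder pays would give $33$ and $26.4$. Corollary~\ref{cor:symmetric} shows that $36$ is nevertheless optimal. The obstruction appears in the last three labels. A loser can be charged there only if the winners pay less than the cap, because the other two losers cannot receive any more.

\subsection{Menus, evaluations, and bounds}

Let $N=\{1,\dots,n\}$, with $n\ge2$, be the set of agents. Fix a report profile. Let $x\in\mathbb R^n$ be the original payment vector and $s:=\sum_ix_i$ its surplus. A \emph{menu} on a finite label set $J$ is a matrix $z=(z_i^j)$, where $z_i^j$ is agent $i$'s payment under label $j$. Its column sums are $T_j:=\sum_iz_i^j$. Agent $i$ has a nonempty closed convex set $Q_i\subseteq\Delta(J)$ of label distributions and evaluates her row $z_i$ by
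\[
\rho_i(z_i):=\max_{q\in Q_i}q\cdot z_i .
\]
For a vector $a$ and an index set $S$, write $a(S)$ for the sum of the coordinates in $S$. Also write $[t]_+:=\max\{t,0\}$, and omit braces around singletons.

\begin{definition}[Repair]
For a tolerance $\delta\ge0$, a menu is a \emph{$\delta$-repair} of $x$ if $\rho_i(z_i)=x_i$ for every $i$ and $|T_j|\le\delta$ for every $j$. It is \emph{exact} if $\delta=0$. It lies \emph{within} $[\ell,u]$ if $\ell_i\le z_i^j\le u_i$ for all $i,j$. When $J\supseteq N$, it is \emph{canonical} if $z_i^j\le z_i^i$ for all $i,j$.
\end{definition}

With quasi-linear utility, choosing a repair at each report profile leaves every worst-case payoff unchanged, so dominant-strategy incentives carry over. It therefore suffices to study one profile. Since $\rho_i(z_i)$ is an average of the entries of $z_i$, a repair within $[\ell,u]$ requires $\ell\le x\le u$.

Except in Proposition~\ref{prop:unbounded}, ambiguity takes the contamination form $Q_i=(1-\eps_i)k+\eps_i\Delta(J)$, with \emph{reference} $k\in\Delta(J)$ and \emph{exposures} $\eps_i$. Then
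\begin{equation}\label{eq:eval}
\rho_i(z_i)=(1-\eps_i)\,k\cdot z_i+\eps_i\max_{j}z_i^j .
\end{equation}
For $J=N$, canonical exact repairs are the budget-balance transformations of \citet{Odahara2026}.

\section{Feasibility with and without Bounds}\label{sec:main}

\subsection{Unbounded transfers}

Remark~3.6 of \citet{Odahara2026} leaves aside the classification without fixed adverse labels. In the absence of bounds it has a short answer.

\begin{proposition}[Unbounded repair]\label{prop:unbounded}
Let $Q_1,\dots,Q_n$ be arbitrary ambiguity sets.
\begin{enumerate}
\item[(a)] If all $Q_i$ equal the same singleton, an exact repair exists if and only if $s=0$.
\item[(b)] If the sets have a common element and are not as in (a), an exact repair exists if and only if $s\ge0$.
\item[(c)] If the sets have no common element, every $x$ has an exact repair.
\end{enumerate}
\end{proposition}

\begin{proof}
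If $q\in\bigcap_iQ_i$, an exact repair satisfies $s\ge\sum_iq\cdot z_i=0$, with equality in case (a). When $s=0$, the constant menu is a repair. Suppose $s\ne0$. If $\beta$ has zero column sums and $R:=\sum_i\rho_i(\beta_i)$ has the same sign as $s$, then
\[
z_i^j=x_i+\frac sR\bigl(\beta_i^j-\rho_i(\beta_i)\bigr)
\]
is an exact repair. Outside case (a), there are agents $i\ne i'$, distributions $q\in Q_i$ and $\tilde q\in Q_{i'}$, and a label $j$ with $q^j>\tilde q^j$. Setting $\beta_i^j=1$, $\beta_{i'}^j=-1$, and all other entries to zero gives $R>0$. In case (c), the compact convex set $\prod_iQ_i$ misses the subspace $\{(v,\dots,v):v\in\mathbb R^J\}$. Some linear functional $\beta$ therefore vanishes on the subspace and is negative on the product. It has zero column sums and $R<0$.
\end{proof}

Thus, whenever agents share one admissible distribution, freeing the adverse labels cannot repair a deficit.

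\subsection{The bounded-repair criterion}

Let $J\supseteq N$, let $k$ have full support, and let $\eps_i\in[0,1)$. Fix finite bounds $\ell\le x\le u$ and a tolerance $\delta\ge0$. Define
\[
q_i:=\eps_i+(1-\eps_i)k^i,\qquad w_i:=\frac{\eps_i}{1-\eps_i},\qquad \tau_i:=\frac{w_i}{k^i},
\]
and
\begin{equation}\label{eq:db}
d_i:=\min\Bigl\{u_i,\ \ell_i+\frac{x_i-\ell_i}{q_i}\Bigr\},\qquad b_i:=\frac{u_i-x_i}{1-\eps_i}.
\end{equation}
Here $q_i$ is the weight that agent $i$ puts on her adverse label, and $d_i\in[x_i,u_i]$ is the largest adverse payment compatible with her bounds and her evaluation. The number $b_i$ bounds the reference-weighted amount by which her payments can fall below her ceiling.

For $S\subseteq N$ and $j\in N\setminus S$, let
\[
O_j(S):=d_j+u(S)+\ell\bigl(N\setminus(S\cup j)\bigr)-\delta .
\]
This is the excess collected under label $j$ when agent $j$ pays $d_j$, the agents in $S$ pay their ceilings, and everyone else pays her floor. For $A\subseteq N$, define
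\begin{equation}\label{eq:Gamma}
\Gamma(A):=\max_{S\subseteq N}\Bigl\{\sum_{j\in A\setminus S}k^j\,[O_j(S)]_+-b(S)\Bigr\},
\qquad
\Lambda:=\int_0^\infty\Gamma\bigl(\{j\in N:\tau_j>t\}\bigr)\,dt .
\end{equation}
The choice $S=\varnothing$ shows that $\Gamma\ge0$, and $\Gamma(\varnothing)=0$. The \emph{congestion loss} $\Lambda$ is a finite sum. If $\tau_1\ge\dots\ge\tau_n$ and $\tau_{n+1}:=0$, then $\Lambda=\sum_{p=1}^n(\tau_p-\tau_{p+1})\Gamma(\{1,\dots,p\})$.

\begin{theorem}[Repair under arbitrary transfer bounds]\label{thm:main}
A canonical $\delta$-repair of $x$ within $[\ell,u]$ exists if and only if
\begin{equation}\label{eq:main}
-\delta\;\le\;s\;\le\;\delta+\sum_{i\in N}w_i(d_i-x_i)-\Lambda .
\end{equation}
\end{theorem}

Without $\Lambda$, the necessity of the right inequality follows from the identity $s=\sum_jk^jT_j+\sum_iw_i(z_i^i-x_i)$ of \citet[Lemma~C.3]{Odahara2026}. The theorem identifies exactly what that identity misses.

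\subsection{Reduction to a transportation problem}

The first lemma replaces the equalities by inequalities and removes the requirement that the diagonal be largest. Consider the relaxed system
\begin{equation}\label{eq:relaxed}
\ell_i\le z_i^j\le u_i,\qquad T_j\le\delta,\qquad (1-\eps_i)\,k\cdot z_i+\eps_iz_i^i\ge x_i\qquad(i\in N,\ j\in J).
\end{equation}

\begin{lemma}[Least-squares tightening]\label{lem:tight}
Suppose $s\ge\delta$ and \eqref{eq:relaxed} is solvable. The solution that minimizes $\Psi(z):=\sum_{i,j}k^j(z_i^j-x_i)^2$ is a canonical $\delta$-repair, with $T_j=\delta$ for every $j$.
\end{lemma}

\begin{proof}
A minimizer exists by compactness. If the last inequality is strict for agent $i$, some entry of her row exceeds $x_i$. Lowering that entry slightly keeps \eqref{eq:relaxed} and reduces $\Psi$. If $T_j<\delta\le s$, some entry of column $j$ satisfies $z_i^j<x_i$. Raising it slightly keeps \eqref{eq:relaxed} and reduces $\Psi$. Hence all row and column constraints bind.

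Suppose $z_i^j>z_i^i$. Because $T_j=T_i$, another agent $i'$ has $z_{i'}^j<z_{i'}^i$. For small $t>0$, add $t/k^i$ to $z_i^i$ and subtract it from $z_{i'}^i$. Also subtract $t/k^j$ from $z_i^j$ and add it to $z_{i'}^j$. Column sums and reference averages are unchanged, and no diagonal entry falls. In both rows the two altered entries move toward each other, so the bounds still hold. The derivative of $\Psi$ at $t=0$ is $2(z_i^i-z_i^j)+2(z_{i'}^j-z_{i'}^i)<0$, a contradiction. The minimizer is therefore canonical, and its binding row constraints read $\rho_i(z_i)=x_i$.
\end{proof}

The second lemma solves the transportation problem to which \eqref{eq:relaxed} reduces. Its notation anticipates that application, but its data are arbitrary.

\begin{lemma}[Transportation with diagonal losses]\label{lem:flow}
Let $k\in\Delta(N)$ have full support, let $U\in\mathbb R$, and let $b_i,c_i,\tau_i\ge0$. Put
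\[
h_i:=\frac{[\,b_i-(1-k^i)c_i\,]_+}{1+\tau_i},\qquad \sigma:=\sum_i(b_i-\tau_ih_i)-U,
\]
and assume $h_i\le k^ic_i$ for every $i$. Define
\[
\gamma_j(S):=k^j\bigl(U-c(N\setminus(S\cup j))\bigr)-h_j,\qquad
\Gamma(A):=\max_{S\subseteq N}\Bigl\{\sum_{j\in A\setminus S}[\gamma_j(S)]_+-b(S)\Bigr\}.
\]
\begin{enumerate}
\item[(a)] The system
\begin{equation}\label{eq:flow}
0\le\xi_{ij}\le k^jc_i,\qquad \sum_i\xi_{ij}\ge k^jU,\qquad \sum_j\xi_{ij}+\tau_i\xi_{ii}\le b_i
\end{equation}
is solvable if and only if $\sigma\ge\int_0^\infty\Gamma(\{j:\tau_j>t\})\,dt$.
\item[(b)] If $\sigma\ge0$ and $\Gamma(A)>0$, the maximum defining $\Gamma(A)$ is attained at a set $S$ with $c(N\setminus S)>U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof is in Appendix~\ref{app:flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each label $j\in J\setminus N$, add an agent with $\ell_j=x_j=u_j=\eps_j=0$. Her row must vanish and $d_j=b_j=\tau_j=0$, so neither feasibility nor \eqref{eq:main} changes. Hence assume $J=N$.

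Set $\xi_{ij}:=k^j(u_i-z_i^j)$, $c_i:=u_i-\ell_i$, and $U:=u(N)-\delta$. This turns \eqref{eq:relaxed} into \eqref{eq:flow}. Since $(1+\tau_i)k^i=q_i/(1-\eps_i)$ and $1-q_i=(1-\eps_i)(1-k^i)$,
\begin{equation}\label{eq:h}
(1+\tau_i)\,k^i(u_i-d_i)=\frac{[\,q_ic_i-(x_i-\ell_i)\,]_+}{1-\eps_i}=[\,b_i-(1-k^i)c_i\,]_+ .
\end{equation}
Thus $h_i=k^i(u_i-d_i)\le k^ic_i$. It follows that $\gamma_j(S)=k^jO_j(S)$ for $j\notin S$, so the two definitions of $\Gamma$ agree. Using $b_i=(1+w_i)(u_i-x_i)$ and $\tau_ih_i=w_i(u_i-d_i)$,
\begin{equation}\label{eq:sigma}
\sigma=\delta-s+\sum_iw_i(d_i-x_i).
\end{equation}
By Lemma~\ref{lem:flow}, the right inequality in \eqref{eq:main} is therefore equivalent to the solvability of \eqref{eq:relaxed}.

A canonical $\delta$-repair within $[\ell,u]$ solves \eqref{eq:relaxed}. It also has $x_i\ge k\cdot z_i$, so $s\ge\sum_jk^jT_j\ge-\delta$. Conversely, assume \eqref{eq:main}. If $s\le\delta$, the constant menu $z_i^j=x_i$ is a canonical $\delta$-repair. If $s>\delta$, Lemma~\ref{lem:tight} supplies one.
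\end{proof}

\begin{remark}[Fully exposed agents]\label{rem:endpoint}
The theorem extends to populations in which some agents have $\eps_i=1$. Such an agent never pays more than $x_i$ in a repair, so replace $u_i$ by $x_i$; then $d_i=x_i$. Set $\tau_i=\infty$, and read both $b_i$ and $w_i(d_i-x_i)$ as $(1-k^i)(x_i-\ell_i)$. To justify this, note that Lemma~\ref{lem:tight} does not use $\eps_i<1$. The agent's row constraint is $\xi_{ii}=0$. Given the capacities, this says that the last inequality of \eqref{eq:flow} holds with $b_i=(1-k^i)c_i$ for every finite $\tau_i$. Here $h_i=0$, so $\sigma$ and $\Gamma$ do not depend on $\tau_i$. The solution sets are compact and shrink as $\tau_i$ grows, and the claim follows from Lemma~\ref{lem:flow} by monotone convergence.
\end{remark}

\subsection{Menus without fixed adverse labels}

An unrestricted menu may give several agents the same adverse label. Under a uniform reference with enough labels, this never helps.

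\begin{proposition}[Canonical menus suffice under a uniform reference]\label{prop:uniform}
Let $k$ be uniform on $J\supseteq N$. If $x$ has a $\delta$-repair within $[\ell,u]$, it has a canonical one. Hence \eqref{eq:main} characterizes repair by arbitrary menus on $J$.
\end{proposition}

\begin{proof}
Take a repair and choose $a(i)\in\arg\max_jz_i^j$ for each agent. Suppose $G:=a^{-1}(j)$ has at least two members. Some label $j'$ is then outside the image of $a$. Put $\Delta_i:=z_i^j-z_i^{j'}$, which is nonnegative on $G$. Pick $i_0\in G$ and $\theta\in[-1,1]$ with
\[
\sum_{i\in G}\Delta_i-2\Delta_{i_0}=\theta\sum_{i\in G}\Delta_i .
\]
Keep every sum $z_i^j+z_i^{j'}$ fixed. Change the difference to $-\Delta_{i_0}$ in row $i_0$ and to $\theta\Delta_i$ in each row $i\notin G$, and leave the other rows alone.

Every row stays within its bounds and keeps its mean. It also keeps its maximum, because $a(i)\notin\{j,j'\}$ for $i\notin G$. The sum $T_j+T_{j'}$ is unchanged and $T_j-T_{j'}$ is multiplied by $\theta$, so both column sums remain in $[-\delta,\delta]$. The new menu is thus a repair in which $a(i_0)$ can be changed to $j'$. Repeating this step makes $a$ injective, and a permutation of the labels then makes the menu canonical.
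\end{proof}

Canonical feasibility is a linear program and so is decidable in polynomial time. The next result shows that, unless $\mathrm P=\mathrm{NP}$, no efficiently checkable criterion covers arbitrary menus once either hypothesis of Proposition~\ref{prop:uniform} is removed.

\begin{theorem}[Hardness of choosing adverse labels]\label{thm:hard}
Fix a rational common exposure $\eps\in(0,1)$. Deciding whether $x$ has an exact repair with $|z_i^j|\le1$ for all $i,j$ is NP-complete in each of the following cases:
\begin{enumerate}
\item[(a)] there are two equiprobable labels and $x\ge0$;
\item[(b)] $J=N$ and a full-support reference is part of the input.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof is in Appendix~\ref{app:hard}.
\end{proof}

\section{Transfer Capacity}\label{sec:cap}

\subsection{The frontier at every payment vector}

Now impose a common cap, $u_i=-\ell_i=m$, with $m>0$ and $m\ge\|x\|_\infty$. Then
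\[
d_i=\min\Bigl\{m,\ \frac{m+x_i}{q_i}-m\Bigr\},\qquad b_i=\frac{m-x_i}{1-\eps_i}.
\]
Let $m^\ast(x)$ be the least cap that admits a canonical exact repair. Payments may have either sign.

\begin{theorem}[Cap frontier and parity]\label{thm:cap}
Maintain the assumptions of Theorem~\ref{thm:main}.
\begin{enumerate}
\item[(i)] Let $\nu$ be the largest integer with $(2\nu-n)m<\delta$. A canonical $\delta$-repair with cap $m$ exists if and only if \eqref{eq:main} holds with $\Gamma(A)$ replaced by
\[
\Bigl[\max_{|S|=\nu}\Bigl\{\sum_{j\in A\setminus S}k^j\bigl[d_j+(2\nu+1-n)m-\delta\bigr]_+-b(S)\Bigr\}\Bigr]_+ ,
\]
which is read as zero when $\nu\ge n$.
\item[(ii)] If $n$ is even, a canonical exact repair with cap $m$ exists if and only if $0\le s\le\sum_iw_i(d_i-x_i)$. If $s>0$ and some exposure is positive, then
\begin{equation}\label{eq:even}
m^\ast(x)=\max\Biggl\{\|x\|_\infty,\ \max_{H\subseteq N}
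\frac{\sum_{i\in H}x_i/(1-\eps_i)+\sum_{i\notin H}k^ix_i/q_i}{\sum_{i\in H}w_i+\sum_{i\notin H}(1-k^i/q_i)}\Biggr\}.
\end{equation}
\item[(iii)] If $n=2r+1$, a canonical exact repair with cap $m$ exists if and only if
\[
0\le s\le\sum_iw_i(d_i-x_i)-\int_0^\infty\Bigl[\max_{|S|=r}\Bigl\{\sum_{j\in N\setminus S:\ \tau_j>t}k^j[d_j]_+-b(S)\Bigr\}\Bigr]_+dt .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Both \eqref{eq:main} and its modification in (i) imply $\sigma\ge0$, by \eqref{eq:sigma}, so assume $\sigma\ge0$. The inequality $c(N\setminus S)>U$ reads $(2|S|-n)m<\delta$. By Lemma~\ref{lem:flow}(b), a positive value of $\Gamma(A)$ is therefore attained with $|S|\le\nu$. Moreover,
\[
O_j(S)=d_j+(2|S|+1-n)m-\delta .
\]
If $|S|<\nu$, this is at most $(2\nu-n)m-\delta<0$, so $S$ cannot give a positive value. Neither can $S=N$. This proves (i).

Let $\delta=0$. For odd $n$ one has $\nu=r$, which gives (iii). For even $n$ one has $\nu=n/2-1$, and each inner bracket in (i) is $[d_j-m]_+=0$. Finally,
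\[
w_i(d_i-x_i)=\min\bigl\{w_i(m-x_i),\ (1-k^i/q_i)(m+x_i)\bigr\}.
\]
The sum of these minima is at least $s$ exactly when, for every $H$, the sum that uses the first entry on $H$ and the second entry off $H$ is at least $s$. Solving each inequality for $m$ gives \eqref{eq:even}.
\end{proof}

Part (i) describes all attainable pairs of cap and imbalance. In particular, it gives the heterogeneous capped frontier, for which \citet[Appendix~C.2]{Odahara2026} has a lower bound.

\subsection{The symmetric benchmark}

\begin{corollary}[Closed form for nonnegative payments]\label{cor:symmetric}
Let $J=N$, $k^j\equiv1/n$, and $\eps_i\equiv\eps\in(0,1)$. Let $x_1\ge\dots\ge x_n\ge0$, and put $X_p:=x_1+\dots+x_p$ and $K:=1+(n-1)\eps$. Define
\[
m_0:=\max\Bigl\{x_1,\ \max_{0\le p\le n}\frac{(1-\eps)s+n\eps X_p}{\eps\,[\,pK+(n-p)(n-K)\,]}\Bigr\}.
\]
The least cap over all exact repairs on $J$, canonical or not, is
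\[
m^\ast(x)=
\begin{cases}
m_0, & n\text{ even},\\[4pt]
\displaystyle\max\Bigl\{m_0,\ \frac{(1-\eps)s+n\eps X_r}{\eps\,r\,(n+1-\eps)}\Bigr\}, & n=2r+1.
\end{cases}
\]
\end{corollary}

\begin{proof}
The case $x=0$ is trivial, and Proposition~\ref{prop:uniform} allows restriction to canonical menus. Fix $m\ge x_1>0$ and write $w=\eps/(1-\eps)$. Here $q_i=K/n$, so
\[
d_i=\min\Bigl\{m,\frac{nx_i+(n-K)m}{K}\Bigr\}\ge0,\qquad
d(N)=\min_{0\le p\le n}\Bigl\{pm+\frac{n(s-X_p)+(n-p)(n-K)m}{K}\Bigr\}.
\]
The inequality $s\le w(d(N)-s)$ is $s/\eps\le d(N)$, which rearranges to $m\ge m_0$. This settles even $n$.

For odd $n$, every $\tau_j$ equals $nw$, and Theorem~\ref{thm:cap}(iii) becomes
\[
\frac s\eps\le\min\Bigl\{d(N),\ \min_{|S|=r}\sum_{i\in S}(d_i+nb_i)\Bigr\}.
\]
If $d_i<m$, then \eqref{eq:h} gives $nb_i>2(n-1)m\ge d(N)$. Replacing $d_i$ by $m$ in the inner sum therefore leaves the outer minimum unchanged. After this replacement the minimizing set is $\{1,\dots,r\}$. The additional condition is $s/\eps\le rm+n(rm-X_r)/(1-\eps)$, which gives the stated bound.
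\end{proof}

At $x=(t,0,0)$, the odd-population term is $(1+2\eps)t/[\eps(4-\eps)]$, the three-agent bound in Theorem~4.5 of \citet{Odahara2026}. With a single payer, this term is redundant for $n\ge5$, which explains why that theorem has a single formula for $n\ge4$. With several payers it can bind again. In Section~\ref{subsec:example}, $\eps=1/2$, $m_0=33$, and the odd-population term is $36$.

\subsection{Choosing the reference}

Proposition~4.1 of \citet{Odahara2026} bounds the cap below by $s/(n\eps)$ for every label set and reference. The optimum over all label sets and references is as follows.

\begin{proposition}[Least cap over all references]\label{prop:free}
Fix exposures $\eps_i\in[0,1)$. There exist a finite set $J$, a reference $k\in\Delta(J)$, not necessarily of full support, and an exact repair with cap $m$ if and only if
\[
m\ge\|x\|_\infty\qquad\text{and}\qquad 0\le s\le\sum_i\min\{w_i(m-x_i),\ m+x_i\}.
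\]
One reference on $n+1$ labels works for all such $x$ and $m$. For $x\ge0$ and a common exposure $\eps\in(0,1/2]$, the least cap is $\max\{\|x\|_\infty,\ s/(n\eps)\}$.
\end{proposition}

\begin{proof}
Given a repair, put $g_i:=x_i-k\cdot z_i$. Balance gives $g(N)=s$, and the floor gives $g_i\le m+x_i$. By \eqref{eq:eval}, $g_i=w_i(\max_jz_i^j-x_i)\in[0,w_i(m-x_i)]$.

Conversely, choose $g_i\in[0,\min\{w_i(m-x_i),m+x_i\}]$ with sum $s$. Let $J=N\cup\{0\}$ and $k^0=1$. Put $z_i^0:=x_i-g_i$. Put $z_i^i:=x_i+g_i/w_i$, or $z_i^i:=x_i$ if $w_i=0$. In a column $j\in N$, let each remaining entry $z_i^j$ range over $[-m,z_i^i]$. The column sum then ranges from $z_j^j-(n-1)m\le0$ to $\sum_iz_i^i\ge s\ge0$, so it can be made zero. The resulting menu has cap $m$, and $\rho_i(z_i)=(1-\eps_i)z_i^0+\eps_iz_i^i=x_i$.

For the last claim, $w_i\le1$ and $x_i\ge0$ make the first entry of each minimum the smaller one. The inequality then reads $s\le n\eps m$.
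\end{proof}

\section{Participation}\label{sec:ir}

Let $y_i$ be agent $i$'s value for the allocation at the given profile, and let $V:=y(N)$. A menu is \emph{rule-by-rule individually rational} if $z_i^j\le y_i$ for all $i,j$. A repair can have this property only if $x\le y$.

\begin{theorem}[Exact participation criterion]\label{thm:ir}
Let $k$ have full support on $J\supseteq N$, let $\eps_i\in[0,1)$, and suppose $x\le y$. Put $b_i:=(y_i-x_i)/(1-\eps_i)$. A rule-by-rule individually rational canonical exact repair exists if and only if
\begin{equation}\label{eq:ir}
0\le s\le\sum_i\eps_ib_i
\qquad\text{and}\qquad
s\le\sum_{i\ne j}\Bigl(\eps_i+\eps_j\frac{1-k^j}{k^j}\Bigr)b_i\quad\text{for every }j\in N.
\end{equation}
With a common exposure $\eps$, these conditions are
\[
0\le s\le\eps V\qquad\text{and}\qquad(1-\eps)k^js\le\eps\sum_{i\ne j}(y_i-x_i)\quad\text{for every }j\in N.
\]
If $k$ is uniform, the criterion applies to all menus on $J$.
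\end{theorem}

\begin{proof}
The condition $s\ge0$ is necessary, so assume it; then $V\ge0$. A repair with ceilings $y$ exists exactly when one exists with $u=y$ and $\ell_i\equiv-L$ for all large $L$. Since $q_i<1$, large $L$ gives $d_i=y_i$, and hence $w_i(d_i-x_i)=\eps_ib_i$. It also gives $O_j(S)<0$ unless $S=N\setminus j$, in which case $O_j(S)=V$. For nonempty $A$, therefore,
\[
\Gamma(A)=\max_{j\in A}\,[\,k^jV-b(N\setminus j)\,]_+ .
\]
Both \eqref{eq:main} and \eqref{eq:ir} imply $s\le\sum_i\eps_ib_i$, so assume this as well. Because $V=s+\sum_i(1-\eps_i)b_i$, it says that $V\le b(N)$. At most one bracket is then positive, since two positive brackets would give $V>b(N\setminus j)+b(N\setminus j')\ge b(N)$. Thus $\Lambda=\max_j\tau_j[k^jV-b(N\setminus j)]_+$, and \eqref{eq:main} reduces to
\[
s\le\sum_i\eps_ib_i-w_jV+\frac{w_j}{k^j}\,b(N\setminus j)\qquad\text{for every }j.
\]
Substituting for $V$ and multiplying by $1-\eps_j$ gives the second part of \eqref{eq:ir}. The last statement is Proposition~\ref{prop:uniform}.
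\end{proof}

The first upper bound in \eqref{eq:ir} is the necessary condition of \citet[Proposition~A.1]{Odahara2026}. The remaining inequalities account for the single-item Vickrey impossibility in Theorem~5.1 of that paper: if only agent $j$ gains from participating, the $j$th inequality forces $s=0$. The impossibility disappears when there are two winners.

\begin{example}[Two units and three bidders]
Let the values be $(9,6,1)$, with three equiprobable labels and a common exposure. The two-unit Vickrey auction has $x=(1,1,0)$ and $y=(9,6,0)$. The aggregate condition is $\eps\ge2/15$, and the tightest individual condition is $\eps\ge2/17$. Exact balance is therefore compatible with participation under every rule if and only if $\eps\ge2/15$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

With bounded transfers, the surplus that a canonical menu can absorb is limited by the agents' individual capacities less a congestion loss, and by nothing else. This one criterion determines the least cap, the least imbalance under a cap, and the scope for participation under every rule. It applies to all menus under a uniform reference with enough labels, while choosing adverse labels is NP-complete in general.

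The bounded results assume pointwise preservation and contamination ambiguity. Exposures may differ across agents, but not across labels for a given agent. Label-specific exposures are covered here only by the unbounded classification, and no explicit bounded criterion is claimed for them.

\appendix
\numberwithin{equation}{section}

\section{Omitted proofs}

\subsection{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

The proof uses the following form of the supply--demand theorem of \citet{Gale1957}. Consider a bipartite network with nonnegative supplies $\beta_i$, arc capacities $\kappa_{ij}$, and demands $\alpha_j$. All demands can be met if and only if
\[
\alpha(B)\le\sum_i\min\Bigl\{\beta_i,\ \sum_{j\in B}\kappa_{ij}\Bigr\}\qquad\text{for every set $B$ of demand nodes.}
\]

\begin{proof}
\emph{Step 1: the shortfall function.}
For $B\subseteq N$, define
\[
f_i(B):=\min\{b_i,\ c_i\,k(B\setminus i)\}+h_i\one\{i\in B\},\qquad
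\varphi(B):=U\,k(B)-\sum_if_i(B),
\]
and let $D(A):=\max_{B\subseteq A}\varphi(B)$. Then $\varphi(\varnothing)=0$. By the definition of $h_i$, $f_i(N)=b_i-\tau_ih_i$, so $\varphi(N)=-\sigma$.

The minimum of a constant and a nonnegative additive set function is submodular, so $\varphi$ is supermodular. The function $D$ is nondecreasing and $D(\varnothing)=0$. It is also supermodular: if $B$ and $B'$ attain $D(A)$ and $D(A')$, then
\[
D(A)+D(A')\le\varphi(B\cup B')+\varphi(B\cap B')\le D(A\cup A')+D(A\cap A').
\]
Choosing the entry $b_i$ of the minimum for $i\in S$ and the other entry for $i\notin S$ gives
\begin{equation}\label{eq:cut}
\varphi(B)=\max_{S\subseteq N}\Bigl\{\sum_{j\in B}\gamma_j(S)-b(S)\Bigr\}.
\end{equation}
In particular, $\Gamma\le D$. The maximum in \eqref{eq:cut} is attained at $S_B:=\{i:b_i<c_i\,k(B\setminus i)\}$, and $h_i=0$ for $i\in S_B$.

Next,
\begin{equation}\label{eq:room}
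\sigma\ge0\ \text{ and }\ \varphi(B)>0\qquad\Longrightarrow\qquad c(N\setminus S_B)>U .
\end{equation}
Indeed, suppose $c(N\setminus S_B)\le U$. Then $\gamma_j(S_B)\ge0$ for $j\in S_B$ because $h_j=0$, and for $j\notin S_B$ because $h_j\le k^jc_j$. By \eqref{eq:cut}, $-\sigma=\varphi(N)\ge\varphi(B)>0$, a contradiction.

Now let $\sigma\ge0$ and $D(A)=\varphi(B)>0$ with $B\subseteq A$. By \eqref{eq:room}, $\gamma_j(S_B)<0$ for $j\in S_B$. Hence
\[
D(A)\le\sum_{j\in A\setminus S_B}[\gamma_j(S_B)]_+-b(S_B)\le\Gamma(A).
\]
Since $0\le\Gamma\le D$, it follows that $\Gamma=D$ whenever $\sigma\ge0$. The same display and \eqref{eq:room} prove part (b).

\medskip\noindent
\emph{Step 2: necessity.}
Let $\xi$ solve \eqref{eq:flow}, and put $\eta_i:=[\xi_{ii}-h_i]_+$. Then
\[
\sum_{j\in B}\xi_{ij}\le f_i(B)+\eta_i\one\{i\in B\}.
\]
Summing over $i$ gives $\eta(B)\ge\varphi(B)$, so $\eta(A)\ge D(A)\ge\Gamma(A)$ for every $A$. Also $\sum_j\xi_{ij}\le f_i(N)-\tau_i\eta_i$. For $\eta_i=0$ this is the last display with $B=N$, and for $\eta_i>0$ it is the supply constraint in \eqref{eq:flow}. Total flow is at least $U$, so
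\[
\sigma\ge\sum_i\tau_i\eta_i=\int_0^\infty\eta(\{j:\tau_j>t\})\,dt\ge\int_0^\infty\Gamma(\{j:\tau_j>t\})\,dt .
\]

\medskip\noindent
\emph{Step 3: choosing the diagonal.}
Assume the inequality in (a). Then $\sigma\ge0$, so $\Gamma=D$. Order the agents so that $\tau_1\ge\dots\ge\tau_n$, write $[j]:=\{1,\dots,j\}$, and define
\[
\eta_j:=D([j])-D([j-1])\ge0 .
\]
For $j\in B$, supermodularity gives $\eta_j\ge D(B\cap[j])-D(B\cap[j-1])$. Summing over $j\in B$, and using $\eta([j])=D([j])$, yields
\begin{equation}\label{eq:greedy}
\eta(B)\ge\varphi(B)\ \text{ for all }B,\qquad
\sum_j\tau_j\eta_j=\int_0^\infty D(\{j:\tau_j>t\})\,dt\le\sigma .
\end{equation}
Let $P:=\{j:\eta_j>0\}$. Choose $B^\ast$ with $\varphi(B^\ast)=D(N)=\eta(N)$, and let $S:=S_{B^\ast}$. By \eqref{eq:greedy}, $P\subseteq B^\ast$ and $\eta(B^\ast)=\varphi(B^\ast)$. For $j\in P$, \eqref{eq:greedy} and \eqref{eq:cut} give
\[
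0<\eta_j\le\varphi(B^\ast)-\varphi(B^\ast\setminus j)\le\gamma_j(S).
\]
Thus $0<h_j+\eta_j\le k^j\bigl(U-c(N\setminus(S\cup j))\bigr)$. If $P$ is nonempty, then $\varphi(B^\ast)>0$, so $c(N\setminus S)>U$ by \eqref{eq:room}. Consequently
\begin{equation}\label{eq:key}
c\bigl(N\setminus(S\cup j)\bigr)<U\qquad\text{and}\qquad h_j+\eta_j\le k^jc_j\qquad\text{for every }j\in P .
\end{equation}
Set $\xi_{ii}:=h_i+\eta_i$ for every $i$. These entries satisfy their capacity constraints.

\medskip\noindent
\emph{Step 4: the remaining cut conditions.}
The supply left for off-diagonal arcs is
\[
b_i':=b_i-(1+\tau_i)\xi_{ii}=\min\{b_i,(1-k^i)c_i\}-(1+\tau_i)\eta_i .
\]
For $i\in P$, its nonnegativity is still to be proved. Define
\[
g_i(B):=\min\{b_i',\ c_i\,k(B\setminus i)\}+\xi_{ii}\one\{i\in B\},\qquad
\psi(B):=\sum_ig_i(B)-U\,k(B).
\]
The function $\psi$ is submodular, and $\psi(N)=\sigma-\sum_i\tau_i\eta_i\ge0$. For $i\notin P$ one has $g_i=f_i$, while for $i\in P$ one has $b_i'<b_i$. Hence
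\begin{equation}\label{eq:compare}
\psi(B)\le\eta(B)-\varphi(B),\quad\text{with equality if and only if } b_j'\ge c_j\,k(B\setminus j)\text{ for all }j\in P.
\end{equation}
The claim is that $\psi\ge0$.

First let $B\supseteq B^\ast$. If equality holds in \eqref{eq:compare}, then $\psi(B)\ge0$ by \eqref{eq:greedy}. Otherwise some $j\in P$ has $b_j'<c_j\,k(B\setminus j)$. Compare $g_i(N)$ with $g_i(B)$, noting that $\eta_i=0$ for $i\notin B$.
\begin{itemize}
\item For $i=j$, the minimum already equals $b_j'$ at $B$, and $j\in B$. So $g_j(N)=g_j(B)$.
\item For $i\in S$, one has $b_i'\le b_i<c_i\,k(B\setminus i)$, and $\xi_{ii}=0$ if $i\notin B$. So $g_i(N)=g_i(B)$.
\item For every other $i$, $g_i(N)-g_i(B)\le c_i\,k(N\setminus B)$, using $\xi_{ii}\le k^ic_i$ if $i\notin B$.
\end{itemize}
By \eqref{eq:key},
\[
\psi(N)-\psi(B)\le\bigl(c(N\setminus(S\cup j))-U\bigr)\,k(N\setminus B)\le0 ,
\]
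so again $\psi(B)\ge0$.

In particular, $0\le\psi(B^\ast)\le\eta(B^\ast)-\varphi(B^\ast)=0$. Equality therefore holds in \eqref{eq:compare} at $B^\ast$, which gives $b_j'\ge c_j\,k(B^\ast\setminus j)\ge0$ for $j\in P$. So all remaining supplies are nonnegative. Equality also holds in \eqref{eq:compare} at every subset of $B^\ast$, and $\psi\ge0$ there by \eqref{eq:greedy}. For arbitrary $B$, submodularity now gives
\[
\psi(B)\ge\psi(B\cup B^\ast)+\psi(B\cap B^\ast)-\psi(B^\ast)\ge0 .
\]

\medskip\noindent
\emph{Step 5: completing the flow.}
Take supplies $b_i'$, capacities $k^jc_i$ on the arcs with $j\ne i$, and demands $[k^jU-\xi_{jj}]_+$. Gale's condition needs to be checked only on sets $B$ of nodes with positive demand, and there it is $\psi(B)\ge0$. The resulting flow, together with the diagonal from Step~3, solves \eqref{eq:flow}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

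\begin{proof}
Both problems are in NP, because feasibility is a linear program once a maximizing label is specified for each agent. The reductions use \textsc{Partition}, which asks whether positive rationals $a_1,\dots,a_r$ can be split into two parts with equal sums and is NP-complete \citep{GareyJohnson1979}. It remains so if the parts must also have equal size: append $r$ zeros and then add one to every number.

\medskip\noindent
\emph{Part (a).}
Write row $i$ as $(\mu_i+\beta_i,\ \mu_i-\beta_i)$. Preservation says that $\mu_i=x_i-\eps|\beta_i|$. The cap then says that
\[
|\beta_i|\le\lambda_i:=\min\Bigl\{\frac{1-x_i}{1-\eps},\ \frac{1+x_i}{1+\eps}\Bigr\},
\]
and balance says that $\sum_i\beta_i=0$ and $\eps\sum_i|\beta_i|=s$.

Take an equal-size instance with $r\ge4$ even. Put $\alpha:=\eps/4$ and scale the numbers to have sum $2\alpha$. Let $n=r+2$ and
\[
x_i:=\eps+(1-\eps)a_i\quad(i\le r),\qquad x_{r+1}=x_{r+2}:=\eps-(1+\eps)\alpha>0 .
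\]
Then $\lambda_i=1-a_i$ for $i\le r$, $\lambda_{r+1}=\lambda_{r+2}=1-\alpha$, and $s=\eps(n-4\alpha)=\eps\sum_i\lambda_i$. A repair therefore exists exactly when some signs $\theta_i\in\{-1,1\}$ satisfy $\sum_i\theta_i\lambda_i=0$, that is,
\[
\sum_{i=1}^n\theta_i=\sum_{i=1}^r\theta_ia_i+\alpha(\theta_{r+1}+\theta_{r+2}).
\]
The left side is an integer and the right side has absolute value at most $4\alpha<1$, so equality means that both vanish. If $\theta_{r+1}=\theta_{r+2}$, all the other signs must be opposite to these two, which forces $r=2$. Hence $\theta_{r+1}=-\theta_{r+2}$, and the first $r$ signs describe a partition with equal sizes and equal sums. Conversely, any such partition gives suitable signs.

\medskip\noindent
\emph{Part (b).}
Take an instance with $r\ge2$, scaled to have sum $4$. One may assume $a_i\le2$ for all $i$, since otherwise no partition exists. Let $n=2r$. Give labels $1$ and $2$ reference mass $\kappa:=1/(2n)$ each, and divide the rest equally. Every other label then has mass greater than $\kappa$. Put $q:=\eps+(1-\eps)\kappa$ and
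\[
x_i:=qa_i-1\quad(i\le r),\qquad x_i:=1\quad(r<i<n),\qquad x_n:=1-4(1-\eps)\kappa .
\]
Then $s=4\eps$.

Suppose a repair with cap one exists, and let $M_i:=\max_jz_i^j$. Summing \eqref{eq:eval} over agents gives $\sum_iM_i=s/\eps=4$. If $i\le r$ and $M_i$ is attained at label $j$, then
\[
qa_i=x_i+1\ge\bigl(\eps+(1-\eps)k^j\bigr)(M_i+1)\ge q(M_i+1).
\]
Thus $M_i\le a_i-1$ for $i\le r$, while $M_i\le1$ for $i>r$. These bounds sum to $4$, so all of them bind. Each agent $i\le r$ therefore pays $a_i-1$ under one of the labels $1,2$ and $-1$ under all other labels. Let $G_1,G_2$ be the resulting partition of $\{1,\dots,r\}$. By full support, agents $r<i<n$ pay $1$ under every label. Balance under label $j\in\{1,2\}$ gives $z_n^j=1-a(G_j)$, so the cap forces $a(G_j)\le2$. Hence $a(G_1)=a(G_2)=2$.

Conversely, given such a partition, use the rows just described and $z_n=(-1,-1,1,\dots,1)$. Every column sums to zero, every entry lies in $[-1,1]$, and \eqref{eq:eval} gives $\rho_i(z_i)=x_i$ for every agent.
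\end{proof}

\end{document}
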